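\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Self-injective rings and derived equivalence]
{Self-injective rings are not closed under derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a self-injective ring with radical square zero which is derived
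equivalent to rings of every finite self-injective dimension. For twisted trivial
extensions of commutative self-injective regular rings, we prove that derived
equivalences preserve self-injectivity exactly when the twisting automorphism is
conservative.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Throughout, rings are non-zero, associative and unital, and modules are right
modules. For a ring $A$, we write $\Mod A$ for the category of all $A$-modules,
$\proj A$ for its subcategory of finitely generated projective modules, and $\cK_A$
for the bounded homotopy category of $\proj A$. We call $A$ \emph{self-injective} if
both $A_A$ and ${}_AA$ are injective. More generally, $A$ is \emph{right
FP-injective} if $\Ext^1_A(N,A)=0$ for all finitely presented modules $N$, and
similarly on the left. An object $T$ of $\cK_A$ is a \emph{tilting complex} if
$\Hom(T,T[i])=0$ for $i\neq 0$ and $T$ generates $\cK_A$ as a thick subcategory. By
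Rickard's theorem \cite{R1}, a ring $B$ is derived equivalent to $A$ if and only if
$B\cong\End(T)$ for a tilting complex $T$. In that case there is a triangle
equivalence $\cK_A\to\cK_B$ sending $T$ to $B$.

Derived equivalences are one of the main tools in the study of finite-dimensional
self-injective algebras, and they do not lead out of this class. Rickard proved in
\cite{R2} that they preserve symmetric algebras. Al-Nofayan and Rickard \cite{AR}
proved that they preserve self-injective algebras over an algebraically closed
field, and Xi and Zhang \cite{XZ} treated arbitrary fields. The proof in \cite{AR}
rests on two facts. First, the endomorphism algebra of a tilting complex $T$ is
self-injective precisely when $\add T$ is stable under the Nakayama functor
\cite{Al}. Second, tilting complexes are rigid \cite{HS}, which forces the orbit of
$T$ under the Nakayama functor to be finite.

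Rickard's theorem holds for all rings, while the rigidity argument needs finiteness
assumptions. This leaves the question whether a ring derived equivalent to a
self-injective ring is always self-injective, which as far as we know has remained
unanswered. We answer it in the negative. We also identify, for a natural family of
rings, the exact condition that replaces the finiteness of orbits.

Let $C$ be a commutative von Neumann regular ring and $\sigma$ an automorphism of
$C$. Consider the twisted trivial extension
\[
  A(C,\sigma)=C[x;\sigma]/(x^2),\qquad xc=\sigma(c)x\quad\text{for } c\in C .
\]
Its Jacobson radical is $Cx$ and has square zero. If $C$ is the product of $r$ copies
of a field $K$, permuted cyclically by $\sigma$, we obtain the $r$-fold trivial
extension of $K$, an orbit algebra of the repetitive category of $K$ in the sense of
\cite{HW}. For idempotents $e,f$ of $C$, we write $e\le f$ if $ef=e$. Borrowing a
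term from ergodic theory (see \cite{Hal}), we call $\sigma$ \emph{conservative} if
every idempotent $e$ with $\sigma(e)\le e$ satisfies $\sigma(e)=e$.

Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $C$ be a commutative self-injective von Neumann regular ring, $\sigma$ an
automorphism of $C$, and $A=A(C,\sigma)$. Then $A$ is self-injective, and the
conditions below are equivalent.
\begin{enumerate}[\upshape (i)]
\item Every ring derived equivalent to $A$ is self-injective.
\item Every ring derived equivalent to $A$ is FP-injective on at least one side.
\item $\sigma$ is conservative.
\end{enumerate}
Moreover, if these conditions fail, then for every integer $d\ge 1$ there is a ring
derived equivalent to $A$ whose left and right self-injective dimensions are both
equal to $d$.
\end{theorem}

Taking $C=K^{\mathbb Z}$ with the shift (Example~\ref{ex:shift}), we obtain the
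following consequence.

\begin{corollary}\label{cor:main}
Over every field $K$ there is an indecomposable self-injective $K$-algebra $A$, with
radical square zero and satisfying a polynomial identity, such that every positive
integer is the self-injective dimension of a ring derived equivalent to $A$. In
particular, neither self-injectivity nor FP-injectivity, on one side or on both, is a
derived invariant of rings.
\end{corollary}

Condition (iii) is much weaker than $\sigma$ having finite order. For instance, it
holds for all automorphisms induced by measure-preserving transformations of a
probability space (Example~\ref{ex:measure}). We also point out that the rings
violating (iii) have infinitely many orthogonal idempotents. Thus we do not decide
whether the smaller class of quasi-Frobenius rings is closed under derived
equivalence.

We use freely that, over a von Neumann regular ring, kernels, images and cokernels of
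maps between finitely generated projective modules are again finitely generated
projective (see \cite{G}).

\section{Complexes over twisted trivial extensions}

From now on, $C$, $\sigma$ and $A$ are as in Theorem~\ref{th:main}. We put $J=Cx$ and
$D=\Hom_C(-,C)$. The functor $D$ is exact because $C$ is self-injective. The elements
$1,x$ form a basis of $A$ over $C$ on either side, and
\begin{equation}\label{eq:op}
  A^{\op}\cong A(C,\sigma^{-1}).
\end{equation}
Let $\alpha$ be the automorphism of $A$ which extends $\sigma$ and fixes $x$. Applying
$\alpha$ to the matrices that define a complex gives a triangle autoequivalence $\nu$
of $\cK_A$, with $\nu(eA)=\sigma(e)A$ for every idempotent $e$ of $C$. It will play the
role of the Nakayama functor.

Define $\lambda\colon A\to C$ by $\lambda(c+xc')=c'$. A direct computation gives
\begin{equation}\label{eq:lambda}
  \lambda(ac)=\lambda(a)c,\qquad
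  \lambda(\sigma(c)a)=c\lambda(a),\qquad
  \lambda(xa)=\sigma(\lambda(ax))
\end{equation}
for all $a\in A$ and $c\in C$.

\begin{lemma}\label{lem:frob}
Let $N$ be an $A$-module and $u$ an idempotent of $C$.
\begin{enumerate}[\upshape (i)]
\item The map $\Hom_A(N,\sigma(u)A)\to D(Nu)$, $f\mapsto \lambda f|_{Nu}$, is bijective.
\item The ring $A$ is self-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The $A$-linear map $A\to D(A)$, $a\mapsto\lambda(a\,\cdot\,)$, sends $c+xc'$ to the
functional with the values $c'$ and $\sigma^{-1}(c)$ on the basis $1,x$. Hence it is
bijective. By adjunction, $f\mapsto\lambda f$ is then an isomorphism
$\Hom_A(N,A)\cong D(N)$, natural in $N$. By \eqref{eq:lambda} it carries
$\Hom_A(N,\sigma(u)A)$ onto $uD(N)=D(Nu)$, which proves (i). Since $D$ is exact, it
also follows that $A_A$ is injective. The other side follows from \eqref{eq:op}.
\end{proof}

For an idempotent $e$ of $C$ and integers $a\le b$, the \emph{string} $X(e;a,b)$ is the
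complex
\[
  \sigma^a(e)A\xrightarrow{\;x\;}\sigma^{a+1}(e)A\xrightarrow{\;x\;}\cdots
  \xrightarrow{\;x\;}\sigma^b(e)A ,
\]
concentrated in degrees $a,\dots,b$, whose differentials are left multiplications by
$x$. We have $\nu X(e;a,b)=X(\sigma(e);a,b)$. For $c\in C$, left multiplication by
$\sigma^i(c)$ in degree $i$ is a chain endomorphism $\theta(c)$ of each string, and
$\theta$ is a ring homomorphism. We extend $\theta$ diagonally to finite direct sums of
strings. Note that $X(e;a,b)$ is the direct summand of $X(1;a,b)$ given by the
idempotent $\theta(e)$.

The next lemma is familiar when $C$ is a finite product of fields (compare \cite{BM}).

\begin{lemma}\label{lem:strings}
Every object of $\cK_A$ is isomorphic to a finite direct sum of strings.
\end{lemma}

\begin{proof}
Let $Y$ be an object of $\cK_A$ with differential $\partial$. Since $J$ is nilpotent,
we may write $Y^i=V^i\otimes_CA$ with $V^i=Y^i/Y^iJ$ in $\proj C$. Fix $i$. Because $C$
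is regular, there are decompositions $V^i=V'\oplus V''$ and
$V^{i+1}=V'_1\oplus V''_1$ such that the reduction of $\partial^i$ modulo $J$ maps $V'$
isomorphically onto $V'_1$ and kills $V''$. The component
$V'\otimes_CA\to V'_1\otimes_CA$ of $\partial^i$ is then an isomorphism. Gaussian
elimination splits off a contractible summand, after which $\partial^i$ vanishes modulo
$J$. Differentials that already vanished modulo $J$ keep this property. After doing
this for each $i$, we may assume that
\[
  \partial^i(v\otimes 1)=\varphi^i(v)\otimes x
\]
for additive maps $\varphi^i\colon V^i\to V^{i+1}$. These satisfy
$\varphi^i(vc)=\varphi^i(v)\sigma(c)$.

Let $c\in C$ now act on $V^i$ through $\sigma^i(c)$. Then the $\varphi^i$ become linear,
and $(V^i,\varphi^i)$ is a representation in $\proj C$ of a linearly oriented quiver of
type $\mathbb A$. For each prime ideal $\mathfrak p$ the ring $C_{\mathfrak p}$ is a
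field, so the localization of this representation is a direct sum of interval
representations. By finite presentation, such a decomposition already exists over $eC$
for some idempotent $e\notin\mathfrak p$. As $\operatorname{Spec}C$ is quasi-compact,
we may choose finitely many such idempotents, pairwise orthogonal and with sum $1$.
Therefore the representation is a finite direct sum of representations
$eC\to eC\to\dots\to eC$ with identity maps. Such a representation, supported in
degrees $a,\dots,b$, corresponds to $X(e;a,b)$.
\end{proof}

Although $C$ is not central in $A$, the maps $\theta$ suffice to obtain a version of
the usual duality between a perfect complex and its Nakayama twist (see \cite{Hap}).

\begin{lemma}\label{lem:dual}
Let $X$ be a finite direct sum of strings. For $M$ in $\cK_A$, regard $\Hom(X,M)$ as a
$C$-module by $h\cdot c=h\theta(c)$. Then there is an isomorphism
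\[
  \Hom(M,\nu X)\cong D\Hom(X,M),
\]
natural in $M$.
\end{lemma}

\begin{proof}
We may assume that $X=X(e;a,b)$. Write $\Hom^\bullet$ for the total complex of graded
homomorphisms. For $u=(u^i)$ in $\Hom^0(X,\nu X)$, put
\[
  \tr(u)=\sum_{i=a}^b(-1)^i\,\sigma^{-i}\bigl(\lambda(u^i(\sigma^i(e)))\bigr)\in C .
\]
The first identity in \eqref{eq:lambda} gives $\tr(u\theta(c))=\tr(u)c$.

Suppose that $u=\partial s+s\partial$ for a map $s$ of degree $-1$. Put
$n_i=s^i(\sigma^i(e))$ for $a<i\le b$, and $n_a=n_{b+1}=0$. Then
$u^i(\sigma^i(e))=xn_i+n_{i+1}x$. The third identity in \eqref{eq:lambda} gives
\[
  \sigma^{-i-1}(\lambda(xn_{i+1}))=\sigma^{-i}(\lambda(n_{i+1}x)).
\]
Hence the terms of $\tr(u)$ cancel in pairs, and $\tr(u)=0$.

It follows from the Leibniz rule that the maps
\[
  \Hom^n(M,\nu X)\longrightarrow D\Hom^{-n}(X,M),\qquad g\longmapsto\tr(g\circ-),
\]
commute with the differentials up to sign. Each of them is a direct sum, over
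$a\le i\le b$, of maps
\[
  \Hom_A(M^{i-n},\sigma^{i+1}(e)A)\longrightarrow D(M^{i-n}\sigma^i(e)) .
\]
Up to sign and a twist by $\sigma^{-i}$, these are the bijections of
Lemma~\ref{lem:frob}(i). Since $D$ is exact, taking cohomology in degree zero gives the
required isomorphism.
\end{proof}

\section{Self-injective dimension of endomorphism rings}

We first recall a standard fact, valid over any ring.

\begin{lemma}\label{lem:range}
Let $T$ be a tilting complex and $Y$ an object of $\cK_A$. Let $m\le n$ be integers such
that $\Hom(T,Y[i])=0$ for $i>n$ and $\Hom(Y,T[i])=0$ for $i>-m$. Then $Y$ is an iterated
extension of objects from the categories $\add T[-j]$ with $m\le j\le n$.
\end{lemma}

\begin{proof}
Let $B=\End(T)$. Using the equivalence $\cK_A\to\cK_B$, we may assume that $T=B$ and
that $Y$ is a bounded complex over $\proj B$. If the last non-zero term of $Y$ lies in
a degree $t>n$, then $H^t(Y)=0$, so the last differential is a split epimorphism. If
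the first non-zero term lies in a degree $s<m$, then $\Hom(Y,B[-s])=0$, so the first
differential is a split monomorphism. Removing contractible summands, we obtain a
complex concentrated in degrees $m,\dots,n$. Its brutal truncations give the claim.
\end{proof}

For a tilting complex $T$ in $\cK_A$, let $\delta(T)$ be the least integer $n\ge 0$ such
that
\[
  \Hom(\nu T,T[i])=0\quad\text{for all } i>n .
\]
The next proposition is a quantitative form, in our setting, of the criterion from
\cite{Al}.

\begin{proposition}\label{prop:dim}
Let $T$ be a tilting complex in $\cK_A$ and $B=\End(T)$.
\begin{enumerate}[\upshape (i)]
\item $\Hom(T,\nu T[i])=0$ for all $i\ne0$.
\item Both $B_B$ and ${}_BB$ have injective dimension $\delta(T)$.
\item If $\delta(T)>0$, then $B$ is neither right nor left FP-injective.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:strings} we may assume that $T$ is a finite direct sum of strings.
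Lemma~\ref{lem:dual} gives
\[
  \Hom(T,\nu T[i])\cong D\Hom(T,T[-i]),
\]
which proves (i).

We prove (ii) and (iii) first on the right. Let $I=\Hom(T,\nu T)$, a $B$-module by
precomposition. The naturality in Lemma~\ref{lem:dual} shows that $I\cong\Hom_C(B,C)$
as $B$-modules, where $B$ is a right $C$-module through $\theta\colon C\to B$. Hence
$\Hom_B(-,I)\cong D$ on $\Mod B$, and $I$ is injective.

Let $F\colon\cK_A\to\cK_B$ be an equivalence with $FT=B$. By (i), the complex $F(\nu T)$
is isomorphic to a finite resolution of $I$ by modules from $\proj B$. Consequently,
\begin{equation}\label{eq:ext}
  \Ext^i_B(I,B)\cong\Hom(\nu T,T[i])\quad\text{for } i\ge0 .
\end{equation}

Put $\delta=\delta(T)$. By (i), we may apply Lemma~\ref{lem:range} to the tilting complex
$\nu T$ and the object $T$, with $m=0$ and $n=\delta$. Applying $F$, we see that in the
derived category of $\Mod B$ the module $B$ is an iterated extension of objects from
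$\add I[-j]$ with $0\le j\le\delta$. Since $I$ is injective, $\Ext^i_B(N,B)=0$ for all
$B$-modules $N$ and all $i>\delta$. If $\delta>0$, then $\Ext^\delta_B(I,B)\ne0$ by
\eqref{eq:ext}. Thus $B_B$ has injective dimension $\delta$. Moreover, for $\delta>0$,
the $(\delta-1)$-st syzygy $N$ of $I$ in the above resolution is finitely presented, and
$\Ext^1_B(N,B)\neq0$. So $B$ is not right FP-injective.

For the left side, consider the duality $(-)^*=\Hom_A(-,A)$. The complex $T^*$ is tilting
over $A^{\op}$, with endomorphism ring $B^{\op}$. By \eqref{eq:op} the preceding argument
applies to it, with $\nu$ replaced by the functor $\nu'$ induced by $\alpha^{-1}$. We
have $\nu'(T^*)\cong(\nu^{-1}T)^*$, and hence
\[
  \Hom(\nu'T^*,T^*[i])\cong\Hom(T[-i],\nu^{-1}T)\cong\Hom(\nu T,T[i]).
\]
Therefore $\delta(T^*)=\delta(T)$, which completes the proof.
\end{proof}

\section{Proof of the necessity part of Theorem~\ref{th:main}}

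Clearly (i) implies (ii). Assume now that $\sigma$ is not conservative, and fix an
integer $d\ge1$. We will construct a tilting complex $T$ with $\delta(T)=d$. By
Proposition~\ref{prop:dim}, this proves both that (ii) implies (iii) and the last
assertion of the theorem.

Choose an idempotent $e$ with $\sigma(e)\le e$ and $\sigma(e)\neq e$. The idempotents
$\sigma^j(e)$, $j\in\mathbb Z$, form a strictly decreasing chain. Put
\[
  w_j=\sigma^{j-1}(e)-\sigma^j(e),\qquad g=1-\sigma^{-1}(e).
\]
The $w_j$ are non-zero, pairwise orthogonal idempotents with $\sigma(w_j)=w_{j+1}$. We
have $w_j\le e$ for $j\geq1$ and $w_j\le g$ for $j\le-1$. Further, $1=g+w_0+e$ is a sum
of orthogonal idempotents, and
\begin{equation}\label{eq:idem}
  \sigma(g)=g+w_0,\qquad \sigma^{-1}(g)=g-w_{-1},\qquad \sigma^{-1}(e)=e+w_0 .
\end{equation}
Let $W=X(w_d;-d,0)$, that is, the complex
\[
  w_0A\xrightarrow{\;x\;}w_1A\xrightarrow{\;x\;}\cdots\xrightarrow{\;x\;}w_dA
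\]
with $w_dA$ in degree zero. We define
\[
  T=eA\oplus W\oplus gA[d].
\]
For $d=1$ this is a complex of the kind used by Okuyama \cite{O}, and in general it
arises from $A$ by iterated mutation in the sense of \cite{AI}. We verify its properties
directly.

\begin{lemma}\label{lem:W}
Let $u$ be an idempotent of $C$ and $i$ an integer.
\begin{enumerate}[\upshape (i)]
\item As $C$-modules, $H^0(W)\cong w_dC$ and $H^{-d}(W)\cong w_{-1}C$. All other
cohomology modules of $W$ vanish.
\item $\Hom(uA,W[i])\cong H^i(W)u$.
\item $\Hom(W,uA[i])\cong D\bigl(H^{-i}(W)\sigma^{-1}(u)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of left multiplication by $x$ on $w_jA$ is $w_jJ=xw_{j-1}C$, and this is also
the image of $w_{j-1}A$. This gives (i), and (ii) is clear. Since
$uA=\nu(\sigma^{-1}(u)A)$, statement (iii) follows from (ii) and Lemma~\ref{lem:dual}.
\end{proof}

\begin{proposition}\label{prop:T}
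The complex $T$ is tilting, and $\delta(T)=d$.
\end{proposition}

\begin{proof}
For idempotents $u,v$ of $C$ we have
\[
  \Hom_A(uA,vA)=vAu=vuC\oplus v\sigma(u)Cx .
\]
Since $ge=g\sigma(e)=e\sigma(g)=0$, there are no non-zero morphisms, in any degree or
direction, between $eA$ and $gA[d]$. These two stalk complexes also have no
self-extensions in non-zero degrees.

Next we use Lemma~\ref{lem:W} together with \eqref{eq:idem}.
\begin{itemize}
\item Since $w_{-1}e=0$, we have $\Hom(eA,W[i])=0$ for $i\ne0$.
\item Since $w_{-1}\sigma^{-1}(e)=0$, we have $\Hom(W,eA[i])=0$ for $i\ne0$.
\item Since $w_dg=0$, the group $\Hom(gA[d],W[i])\cong H^{i-d}(W)g$ vanishes for $i\ne0$.
\item Since $\sigma^{-1}(g)$ is orthogonal to $w_d$ and $w_{-1}$, we have
$\Hom(W,gA[i])=0$ for all $i$.
\end{itemize}
Moreover, $\Hom(w_jA,W[i])=0$ for $0\le j<d$ and all $i$. Hence the inclusion
$w_dA\to W$ induces isomorphisms $\Hom(W,W[i])\cong H^i(W)w_d$, and this group vanishes
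for $i\neq0$. Altogether, $\Hom(T,T[i])=0$ for $i\ne0$.

The thick subcategory generated by $T$ contains $gA$, $eA$ and the direct summands
$w_1A,\dots,w_dA$ of $eA$. As it contains $W$, it also contains $w_0A$, and hence $A$.
Thus $T$ is a tilting complex.

By \eqref{eq:idem} we have
\[
  \nu T=\sigma(e)A\oplus\nu W\oplus gA[d]\oplus w_0A[d].
\]
The first and third summands belong to $\add T$. The complex $\nu W$ is concentrated in
degrees $-d,\dots,0$, and its terms $w_1A,\dots,w_{d+1}A$ belong to $\add T$. Therefore
$\Hom(\nu W,T[i])=0$ for $i>d$. Finally,
\[
  \Hom(w_0A[d],T[i])\cong H^{i-d}(T)w_0 .
\]
This vanishes for $i>d$. For $i=d$ it contains $eAw_0$, and hence the non-zero element
$xw_0=w_1x$. We conclude that $\delta(T)=d$.
\end{proof}

\section{Proof of the sufficiency part of Theorem~\ref{th:main}}

It remains to show that (iii) implies (i). Let $T$ be any tilting complex in $\cK_A$, and
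put
\[
  \cU=\{\,Y\in\cK_A \mid \Hom(T,Y[i])=0\text{ for all } i>0\,\}.
\]
This subcategory contains $T$ and is closed under extensions, direct summands and the
shift $[1]$.

\begin{lemma}\label{lem:U}
The subcategory $\cU$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item $\nu\,\cU\subseteq\cU$.
\item For all integers $a\le b$ there is an idempotent $\varepsilon(a,b)$ of $C$ such
that $X(e;a,b)$ belongs to $\cU$ if and only if $e\le\varepsilon(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y$ be in $\cU$. By Lemma~\ref{lem:range}, with $n=0$ and $m$ sufficiently
negative, $Y$ is an iterated extension of objects from $\add T[j]$ with $j\ge0$. Hence
$\nu Y$ is an iterated extension of objects from $\add\nu T[j]$ with $j\ge0$. These lie
in $\cU$ by Proposition~\ref{prop:dim}(i).

(ii) Let $X=X(1;a,b)$, and let $C$ act on $\Hom^\bullet(T,X)$ by composition with
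$\theta$ on $X$. The differential is $C$-linear. Each term is a finite direct sum of
twists of the left $C$-modules $\Hom_A(T^j,A)$, so it is finitely generated projective.
Since $C$ is regular, the $C$-module
\[
  H=\bigoplus_{i>0}\Hom(T,X[i])
\]
is finitely generated projective as well. Its annihilator is therefore generated by an
idempotent $\varepsilon(a,b)$. The string $X(e;a,b)$ is the summand of $X$ given by
$\theta(e)$, so it belongs to $\cU$ exactly when $eH=0$.
\end{proof}

\begin{proposition}\label{prop:cons}
If $\sigma$ is conservative, then $\delta(T)=0$.
\end{proposition}

\begin{proof}
Fix $a\le b$ and put $\varepsilon=\varepsilon(a,b)$. The string $X(\varepsilon;a,b)$ lies
in $\cU$. By Lemma~\ref{lem:U}(i), so does $X(\sigma(\varepsilon);a,b)$. Thus
$\sigma(\varepsilon)\le\varepsilon$, and conservativity gives
$\sigma(\varepsilon)=\varepsilon$.

Now let $X(e;a,b)$ be any string in $\cU$. Then $e\le\varepsilon$, so
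$\sigma^{-1}(e)\le\varepsilon$, and $\nu^{-1}X(e;a,b)$ lies in $\cU$. By
Lemma~\ref{lem:strings}, the complex $T$ is a finite direct sum of strings from $\cU$.
Hence $\nu^{-1}T$ lies in $\cU$, and
\[
  \Hom(\nu T,T[i])\cong\Hom(T,\nu^{-1}T[i])=0\quad\text{for all } i>0 .\qedhere
\]
\end{proof}

By Propositions~\ref{prop:dim} and~\ref{prop:cons}, if $\sigma$ is conservative then the
endomorphism ring of every tilting complex in $\cK_A$ is self-injective. Together with
Lemma~\ref{lem:frob}(ii) and the previous section, this proves Theorem~\ref{th:main}.

We close with two examples, the first of which proves Corollary~\ref{cor:main}.

\begin{example}\label{ex:shift}
Let $K$ be a field and $C=K^{\mathbb Z}$, a commutative self-injective regular ring. Let
$\sigma(c)(n)=c(n-1)$ and $A=A(C,\sigma)$. A central idempotent of $A$ lies in $C$ and is
fixed by $\sigma$, so $A$ is indecomposable. Since $A/J$ is commutative and $J^2=0$, the
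ring $A$ satisfies the identity $[y_1,y_2][y_3,y_4]=0$. The characteristic function $e$
of the set of positive integers satisfies $\sigma(e)\le e$ and $\sigma(e)\ne e$. Hence
Theorem~\ref{th:main} yields Corollary~\ref{cor:main}.

For $d=1$ the failure of self-injectivity can be seen by hand. Here $w_j$ is the
characteristic function of $\{j\}$. Put $P_j=w_jA$, so that $W=(P_0\to P_1)$. The ring
$B=\End(T)$ consists of all, possibly infinite, $K$-linear combinations of the non-zero
paths in the quiver
\[
\begin{array}{ccccccccccccc}
 & & & & & & P_1 & & & & & & \\
 & & & & & & \downarrow & & & & & & \\
 \cdots & \to & P_{-2}[1] & \to & P_{-1}[1] & \to & W & \to & P_2 & \to & P_3 & \to & \cdots
\end{array}
\]
in which every path of length two is zero except $P_1\to W\to P_2$. The projective
$B$-module $\Hom(T,P_1)$ is one-dimensional and embeds in $\Hom(T,W)$. This embedding
does not split, because $\Hom(W,P_1)=0$. So $B_B$ has a direct summand that is not
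injective.
\end{example}

\begin{example}\label{ex:measure}
Let $(\Omega,\mu)$ be a probability space, and let $C$ be the ring of complex measurable
functions on $\Omega$ modulo equality almost everywhere. This ring is regular. It is also
self-injective. Indeed, let $f$ be a homomorphism from an ideal $\mathfrak a$ to $C$. A
maximal orthogonal family $(e_n)$ of non-zero idempotents of $\mathfrak a$ is countable,
and $f$ is multiplication by the function $\sum_n f(e_n)$.

Let $\sigma$ be induced by an invertible measure-preserving transformation of $\Omega$.
If $\sigma(e)\le e$, then $e-\sigma(e)$ is an idempotent with integral zero, so it
vanishes. Thus $\sigma$ is conservative, and every ring derived equivalent to
$A(C,\sigma)$ is self-injective. For an irrational rotation of the circle, the functor
$\nu$ has an infinite orbit on the projective module $eA$ whenever $e$ is the
characteristic function of a proper arc.
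\end{example}

\begin{thebibliography}{99}

\bibitem{AI}
T. Aihara and O. Iyama,
\emph{Silting mutation in triangulated categories},
J. London Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem{Al}
S. Al-Nofayan,
\emph{Equivalences of derived categories for selfinjective algebras},
J. Algebra \textbf{313} (2007), 897--904.

\bibitem{AR}
S. Al-Nofayan and J. Rickard,
\emph{Rigidity of tilting complexes and derived equivalence for self-injective algebras},
arXiv:1311.0504.

\bibitem{BM}
V. Bekkert and H. A. Merklen,
\emph{Indecomposables in derived categories of gentle algebras},
Algebr. Represent. Theory \textbf{6} (2003), 285--302.

\bibitem{G}
K. R. Goodearl,
\emph{Von Neumann Regular Rings},
Pitman, London, 1979.

\bibitem{Hal}
P. R. Halmos,
\emph{Lectures on Ergodic Theory},
Mathematical Society of Japan, Tokyo, 1956.

\bibitem{Hap}
D. Happel,
\emph{Triangulated Categories in the Representation Theory of Finite Dimensional Algebras},
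London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{HW}
D. Hughes and J. Waschb\"usch,
\emph{Trivial extensions of tilted algebras},
Proc. London Math. Soc. (3) \textbf{46} (1983), 347--364.

\bibitem{HS}
B. Huisgen-Zimmermann and M. Saor\'{\i}n,
\emph{Geometry of chain complexes and outer automorphisms under derived equivalence},
Trans. Amer. Math. Soc. \textbf{353} (2001), 4757--4777.

\bibitem{O}
T. Okuyama,
\emph{Some examples of derived equivalent blocks of finite groups},
preprint, 1997.

\bibitem{R1}
J. Rickard,
\emph{Morita theory for derived categories},
J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem{R2}
J. Rickard,
\emph{Derived equivalences as derived functors},
J. London Math. Soc. (2) \textbf{43} (1991), 37--48.

\bibitem{XZ}
C. C. Xi and J. Zhang,
\emph{Self-injective algebras under derived equivalences},
preprint, 2023.

\end{thebibliography}

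\end{document}
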